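\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\T}{\mathsf{t}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Fou}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\JD}{\mathrm{JD}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Refined Homological Blocks as DAHA Invariants of Algebraic Links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Pei's conjecture that the refined homological block of a plumbing of
$S^3$, with Macdonald polynomials inserted at several vertices, gives the
DAHA--Jones polynomial of the corresponding colored algebraic link.
We prove the identity for $SU(N)$ with arbitrary $N$.
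\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Since Brauner's work of 1928 it has been known that the link of a plane curve
singularity is built from torus knots by repeated cabling.
Resolution of the singularity gives a second picture, in which $S^3$ is plumbed
along a negative definite tree and each component of the link is a circle fiber
over a vertex (see, \emph{e.g.}, Ref.~\cite{EN}).
Each picture has by now produced its own two-parameter quantum invariant.

The first comes from the double affine Hecke algebra (DAHA).
Following the refined Chern--Simons theory of Aganagic and Shakirov~\cite{AS},
Cherednik defined the DAHA--Jones polynomials of torus knots~\cite{Ch13}.
Cherednik and Danilenko extended them to iterated torus knots~\cite{CD16} and
links~\cite{CD17}.
Their definition is a finite recursion which follows the cabling.

The second comes from $q$-series.
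Lawrence and Zagier expressed the Witten--Reshetikhin--Turaev invariant of the
Poincar\'e sphere as a limit of a false theta function~\cite{LZ}, and the
homological block $\widehat{Z}$ of Gukov, Pei, Putrov and Vafa extends such
series to negative definite plumbings~\cite{GPPV}.
Recently Pei constructed a refinement $\widehat{Z}(q,t)$ for $SU(2)$~\cite{Pei}.
It is the constant term of an infinite series in as many variables as the tree
has vertices.
Pei proved that, for a plumbing of $S^3$, the insertion of a Macdonald
polynomial at \emph{one} vertex gives the DAHA--Jones polynomial of an
algebraic knot~\cite[Theorem~3]{Pei}.
He conjectured that insertions at \emph{several} vertices give the DAHA
invariants of colored algebraic links~\cite[Section~1.5]{Pei}.

In this article we prove the conjecture.
For every negative definite plumbing $\Gamma$ of $S^3$ and every colored union
$L$ of fibers, we show that
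\begin{equation*}
  \widehat{Z}(\Gamma, L) = \JD(L) \, \widehat{Z}(S^3) ,
\end{equation*}
where $\JD(L)$ is the unnormalized DAHA--Jones polynomial with both parameters
inverted (Theorem~\ref{thm:Pei}).
This is the case $N=2$ of an integral formula for the DAHA--Jones polynomials
of type $A_{N-1}$ (Theorem~\ref{thm:main}).

That the modular group acts on the DAHA through the Gaussian and a Fourier
transform is Cherednik's idea~\cite{Ch97,ChBook}.
Gaussian integrals of non-symmetric eigenfunctions of the Macdonald operators
were studied by Chalykh and Etingof~\cite{CE}.
The rank one weight and kernel used below, and the idea of moving Wilson lines
across the plumbing, are in Ref.~\cite{Pei}.
Our argument integrates out a whole leg of the tree at once.
The result obeys all difference equations of the constant function, up to a
Gaussian, and this determines it with arbitrarily many insertions.

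The article is arranged in the following way.
Section~\ref{sec:DAHA} recalls the difference operators and the DAHA--Jones
polynomials.
Section~\ref{sec:integral} defines the plumbing integral, and
Section~\ref{sec:chain} computes it along a chain.
We treat algebraic links in Section~\ref{sec:links} and Pei's series in
Section~\ref{sec:rank1}.
Examples and remarks are collected at the end.

Throughout we fix $N \geq 2$ and $0<q<1$, and put
\begin{equation*}
  \T = q^b , \qquad b>0 .
\end{equation*}
We take $b$ generic, \emph{i.e.}, outside a countable set.
On $\mathfrak{h} = \{ \xi \in \mathbb{C}^N \mid \sum_i \xi_i = 0 \}$, with its
standard bilinear form, we write
\begin{gather*}
  z_i = q^{\xi_i} , \qquad
  x_i = z_i / z_{i+1} , \qquad
  g(\xi) = q^{(\xi,\xi)/2} , \qquad
  \rho_i = \frac{N+1}{2} - i .
\end{gather*}
For $I \subset \{1,\dots,N\}$, $\epsilon_I$ is the orthogonal projection of
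$\sum_{i \in I} e_i$ to $\mathfrak{h}$.
We call $\xi$ \emph{deep} when all $|x_i|$ are sufficiently small.
Integrals are over $\operatorname{Im}\xi$, with $\operatorname{Re}\xi$ fixed
and deep.
With $(x)_n = \prod_{k=0}^{n-1}(1-x q^k)$, we use three classical formulas:
\begin{itemize}
\item the Gaussian integral, for $\kappa<0$ and $\nu \in \mathfrak{h}$, with a
  constant $C_\kappa>0$,
  \begin{equation}
    \label{Gauss}
    \int g^\kappa \, q^{(\nu,\xi)} \, \dd \xi
    = C_\kappa \, q^{-(\nu,\nu)/(2\kappa)} ,
  \end{equation}
\item Heine's transformation~\cite{GR},
  \begin{equation}
    \label{Heine}
    \sum_{n=0}^\infty \frac{(A)_n (B)_n}{(q)_n (C)_n} \, Z^n
    =
    \frac{(B)_\infty (AZ)_\infty}{(C)_\infty (Z)_\infty}
    \sum_{n=0}^\infty \frac{(C/B)_n (Z)_n}{(q)_n (AZ)_n} \, B^n ,
  \end{equation}
\item the Weyl denominator formula,
  \begin{equation}
    \label{Weyl}
    \sum_{w \in \mathfrak{S}_N} \operatorname{sgn}(w) \, q^{(w\rho,\xi)}
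    =
    \prod_{i<j}
    \bigl( q^{(\xi_i-\xi_j)/2} - q^{(\xi_j-\xi_i)/2} \bigr) .
  \end{equation}
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The DAHA--Jones Polynomials}
\label{sec:DAHA}

Let $X_r$ be the $r$-th elementary symmetric function of $z_1,\dots,z_N$, and
let $\Pol = \mathbb{C}[X_1,\dots,X_{N-1}]$ be the ring of symmetric Laurent
polynomials.
With $(T_I u)(\xi) = u(\xi+\epsilon_I)$, the Macdonald operators are
\begin{equation*}
  Y_r = \sum_{|I|=r} A_I \, T_I ,
  \qquad
  A_I = \prod_{i \in I, \, j \notin I} a(z_i/z_j) ,
  \qquad
  a(x) = \frac{\T^{1/2} x - \T^{-1/2}}{x-1} .
\end{equation*}
The monic Macdonald polynomials $P_\lambda$, indexed by dominant weights, form
a basis of $\Pol$, and~\cite{Mac}
\begin{equation}
  \label{Macdonald}
  Y_r \, P_\lambda = X_r(\lambda + b\rho) \, P_\lambda ,
  \qquad
  X_r \, P_\lambda \in
  \sum_{|I|=r} \mathbb{C} \, P_{\lambda+\epsilon_I} .
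\end{equation}
Here and below, elements of $\Pol$ are viewed as functions of $\xi$.

Let $\Sph$ be the algebra of difference operators generated by all $X_r$ and
$Y_r$.
It acts faithfully on $\Pol$, and it contains $\Pol$ as multiplication
operators.
We define an operator $\theta$ on $\Pol$ by
\begin{equation*}
  \theta \, P_\lambda = \Theta_\lambda \, P_\lambda ,
  \qquad
  \Theta_\lambda = \frac{g(\lambda+b\rho)}{g(b\rho)} ,
\end{equation*}
and set
\begin{equation}
  \label{tau}
  \tau_+(D) = g^{-1} D \, g ,
  \qquad
  \tau_-(D) = \theta \, D \, \theta^{-1} .
\end{equation}
These are Cherednik's automorphisms for the parameters $(q^{-1},\T^{-1})$.
The inversion of both parameters changes neither $\Sph$ nor $P_\lambda$.

\begin{prop}
  \label{prop:SL2}
  The maps $\tau_\pm$ are automorphisms of $\Sph$.
  The assignment
  \begin{equation*}
    \begin{pmatrix} 1&1\\0&1 \end{pmatrix} \mapsto \tau_+ ,
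    \qquad
    \begin{pmatrix} 1&0\\1&1 \end{pmatrix} \mapsto \tau_-
  \end{equation*}
  defines an action of $SL(2,\mathbb{Z})$, in which
  $\sigma = \left( \begin{smallmatrix} 0&-1\\1&0 \end{smallmatrix} \right)$
  acts by
  \begin{equation}
    \label{sigma}
    \sigma(X_r) = Y_r , \qquad \sigma(Y_r) = X_{N-r} .
  \end{equation}
\end{prop}

\begin{proof}
  We first check that $\Sph$ is preserved.
  Clearly $\tau_+$ fixes $X_r$ and $\tau_-$ fixes $Y_r$.
  Put $z_I = \prod_{i \in I} z_i$.
  For $l \in \mathbb{Z}$ we have
  \begin{equation}
    \label{tau_Y}
    \tau_+^{\,l}(Y_r)
    = \sum_{|I|=r} q^{\,l(\epsilon_I,\epsilon_I)/2} \, z_I^{\,l} \, A_I \, T_I ,
  \end{equation}
  where $(\epsilon_I,\epsilon_I)$ depends only on $r$.
  The power sum $\pi_k = \sum_i z_i^k$ satisfies
  \begin{equation*}
    q^{kr/N} \, T_I \pi_k - \pi_k = (q^k-1) \sum_{i \in I} z_i^k .
  \end{equation*}
  By Newton's identities there are then, for each sign, finitely many
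  $p_\alpha, p'_\alpha \in \Pol$ with
  $\sum_\alpha p_\alpha \, T_I p'_\alpha = z_I^{\pm 1}$ for all $I$ of size
  $r$.
  Thus $\tau_+^{\pm 1}(Y_r)$ is a multiple of
  $\sum_\alpha p_\alpha Y_r \, p'_\alpha$.
  In the same way \eqref{Macdonald} shows that $\tau_-^{\pm 1}(X_r)$ is a
  multiple of $\sum_\alpha p'_\alpha(Y) X_r \, p_\alpha(Y)$, where $p(Y)$ is
  obtained from $p$ by $X_r \mapsto Y_r$.

  The remaining statements are Cherednik's theorem on the modular
  action~\cite[Chapter~3]{ChBook}, restricted to symmetric functions.
  To fix the conventions we check them on $X_+ = X_1$, $X_- = X_{N-1}$ and the
  corresponding $Y_\pm$.
  For signs $\varepsilon,\delta$ and $\kappa=\varepsilon\delta$, we find
  \begin{equation*}
    \tau_+^{\kappa}(Y_\varepsilon)
    =
    \frac{
      q^{\kappa/(2N)} \, Y_\varepsilon X_\delta
      - q^{-\kappa/(2N)} \, X_\delta Y_\varepsilon
    }{q^{\kappa/2} - q^{-\kappa/2}}
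    =
    \tau_-^{\kappa}(X_\delta) ,
  \end{equation*}
  using \eqref{tau_Y} for the first equality and \eqref{Macdonald} for the
  second.
  Hence both $\tau_- \tau_+^{-1} \tau_-$ and
  $\tau_+^{-1} \tau_- \tau_+^{-1}$ send $X_\pm$ to $Y_\pm$ and $Y_\pm$ to
  $X_\mp$.
  For $N=2$ this is a complete proof.
\end{proof}

For a primitive vector $\bv=(r,s)$ and $f \in \Pol$ we put
\begin{equation*}
  f_{\bv} = \gamma(f) \in \Sph ,
\end{equation*}
where $\gamma \in SL(2,\mathbb{Z})$ has first column $\bv$.
The choice of $\gamma$ does not matter, because $\tau_+$ fixes $f$.

Let $L_0$ and $L_1$ be framed, oriented, colored links in the solid torus.
We shrink $L_0$ towards the core, and take a concentric torus outside it.
On this torus we draw the curve which runs $r$ times along the core and $s$
times along the meridian.
We place $L_1$ in a neighborhood of that curve, using the framing given by the
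torus, and call the resulting link $L_1 *_{\bv} L_0$.
To a link presented by such operations we attach a polynomial
$[L] \in \Pol$ by
\begin{equation}
  \label{recursion}
  [\emptyset] = 1 ,
  \qquad
  [\text{core colored by $\lambda$}] = P_\lambda ,
  \qquad
  [L_1 *_{\bv} L_0] = [L_1]_{\bv} \cdot [L_0] ,
\end{equation}
where the dot is the action of $\Sph$ on $\Pol$.
When the solid torus is embedded in $S^3$ in the standard way, we define
\begin{equation}
  \label{JD}
  \JD(L) = [L](b\rho) .
\end{equation}

This is the recursion of Cherednik and Danilenko~\cite{CD17} at
$(q^{-1},\T^{-1})$.
The step with $L_0=\emptyset$ is their cabling, the step $\bv=(1,0)$ is their
product at a branching, and $\bv=(0,1)$ gives their twisted union.
We allow a non-empty $L_0$ for every $\bv$, as in the skein-theoretic
description of cabling~\cite{MS}.
The various normalizations in Ref.~\cite{CD17} differ from \eqref{JD} by
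explicit scalars depending on the colors and framings.
For a knot, the DAHA--Jones polynomial proper is $\JD(L)/P_\lambda(b\rho)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Plumbing Integral}
\label{sec:integral}

The weight at a vertex is
\begin{equation*}
  \mu(\xi) = \prod_{i<j} m(z_i/z_j) ,
  \qquad
  m(x) = x^{-b} \, (1-x) \, \frac{(qx/\T)_\infty}{(\T x)_\infty} ,
\end{equation*}
where $(z_i/z_j)^{-b}$ means $q^{-b(\xi_i-\xi_j)}$.
The kernel on an edge is the Harish-Chandra series of the Macdonald operators.
We quote its bispectrality from Noumi and Shiraishi~\cite{NS}
(see also Ref.~\cite{vMS}).
The case $N=2$ is verified directly in Section~\ref{sec:rank1}.

\begin{prop}[\cite{NS}]
  \label{prop:NS}
  Let $y_i = q^{\eta_i-\eta_{i+1}}$.
  There is a power series $\Psi(x,y)=\Psi(y,x)$ in $x_i, y_i$, convergent near
  the origin and with $\Psi(0,0)=1$, such that
  \begin{equation*}
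    e(\xi,\eta) = q^{(\xi,\eta) + b(\rho,\xi) + b(\rho,\eta)} \, \Psi(x,y)
  \end{equation*}
  satisfies $Y_r \, e = X_r(\eta) \, e$ for all $r$, where $Y_r$ acts on $\xi$.
\end{prop}

Let $\Gamma$ be a tree with integer weights $a_v$.
Its matrix $M$ has $M_{vv}=a_v$, $M_{uv}=1$ for an edge, and zeros elsewhere.
We always assume that $M$ is negative definite.
For a family $f=(f_v)$ in $\Pol$ we define
\begin{equation}
  \label{integral}
  I(\Gamma,f)
  =
  \int
  \prod_{(u,v)} e(\xi_u,\xi_v) \,
  \prod_v g(\xi_v)^{a_v} \, \mu(\xi_v) \, f_v(\xi_v) \, \dd \xi_v ,
\end{equation}
where the first product is over the edges.
The integrand is $q^{\sum M_{uv}(\xi_u,\xi_v)/2}$ times a function bounded on
the contour.
The integral therefore converges absolutely, and by Cauchy's theorem it does
not depend on the deep real parts.

For $\kappa \in \mathbb{Q}$, let $\V_\kappa$ be the span of the functions
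\begin{equation}
  \label{class}
  g^\kappa \, q^{(\nu,\xi)} \,
  \phi\bigl( x_1^{1/d}, \dots, x_{N-1}^{1/d} \bigr) ,
\end{equation}
defined for deep $\xi$.
Here $\nu$ is real, $d$ is a positive integer, and $\phi$ is a convergent power
series.
We call a function \emph{pure} if it has the form \eqref{class} with
$\phi(0) \neq 0$.
The algebra $\Sph$ acts on each $\V_\kappa$.
For $u \in \V_\kappa$ with $\kappa<0$, we set
\begin{equation*}
  (\Fou u)(\xi) = \int e(\xi,\eta) \, \mu(\eta) \, u(\eta) \, \dd \eta .
\end{equation*}

\begin{prop}
  \label{prop:Fourier}
  Let $\kappa<0$.
  The transform $\Fou$ maps $\V_\kappa$ to $\V_{-1/\kappa}$, and pure functions
  to pure functions.
  For $u \in \V_\kappa$, $D \in \Sph$ and $p \in \Pol$ we have
  \begin{gather}
    \label{intertwine}
    \Fou(Du) = \sigma(D) \, \Fou u ,
    \\[2mm]
    \label{coinvariant}
    \int \mu \cdot \bigl( \sigma^{-1}(p) \, u \bigr) \, \dd \xi
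    = p(b\rho) \int \mu \, u \, \dd \xi .
  \end{gather}
\end{prop}

\begin{proof}
  Take $u$ of the form \eqref{class} and put $\nu'=\nu-b\rho$.
  The integrand of $\Fou u$ is
  \begin{equation*}
    q^{b(\rho,\xi)} \, g(\eta)^\kappa
    \sum_{n,\delta} c_{n,\delta} \, x^n \, q^{(\xi+\nu'+\delta,\eta)} .
  \end{equation*}
  Here $n$ is a multi-index, $d\delta$ runs over the non-negative integer
  combinations of simple roots, $c_{n,\delta}$ grows at most exponentially,
  and $c_{0,0}=\phi(0)$.
  Integrating term by term with \eqref{Gauss}, we get
  \begin{equation*}
    C_\kappa \, g(\xi)^{-1/\kappa} \, q^{(b\rho-\nu'/\kappa,\,\xi)}
    \sum_{n,\delta} c_{n,\delta} \,
    q^{(\nu'+\delta,\nu'+\delta)/(2|\kappa|)} \,
    x^n \, q^{(\delta,\xi)/|\kappa|} .
  \end{equation*}
  The sum is a convergent power series in fractional powers of the $x_i$, and
  its constant term is a non-zero multiple of $\phi(0)$.
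  This proves the first claim.

  One checks directly that $m(x) \, a(x) = m(qx) \, a(1/(qx))$.
  Multiplying over the pairs $i \in I$, $j \notin I$, we obtain
  $\mu \, A_I = T_I ( \mu \, A_{I^c} )$.
  Since $T_{I^c} = T_I^{-1}$, a shift of the contour gives
  \begin{equation}
    \label{adjoint}
    \int \mu \, (Y_r u) \, u' \, \dd \xi
    = \int \mu \, u \, (Y_{N-r} u') \, \dd \xi .
  \end{equation}
  This holds for any holomorphic $u'$ which grows at most exponentially in
  $\operatorname{Im}\xi$, locally uniformly in $\operatorname{Re}\xi$.

  Proposition~\ref{prop:NS} gives $\Fou(X_r u) = Y_r \Fou u$.
  The symmetry of $e$ and \eqref{adjoint} give
  $\Fou(Y_r u) = X_{N-r} \Fou u$.
  By \eqref{sigma} this is \eqref{intertwine} for the generators, and hence
  for all $D$.
  Finally $\sigma^{-1}(X_r) = Y_{N-r}$ and $Y_r \cdot 1 = X_r(b\rho)$.
  So \eqref{adjoint} with $u'=1$ proves \eqref{coinvariant} for $p=X_r$, and
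  we iterate to get it for all $p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Regular Chains}
\label{sec:chain}

Consider integer vectors $\bv_i=(r_i,s_i)$ for $0 \leq i \leq n+1$, with
$n \geq 1$, such that
\begin{equation*}
  \bv_0=(1,0) , \qquad
  \bv_{n+1}=(0,1) , \qquad
  \det(\bv_i,\bv_{i+1})=1 ,
\end{equation*}
and $r_i,s_i>0$ for $1 \leq i \leq n$.
There are positive integers $c_i$ with
\begin{equation}
  \label{fan}
  \bv_{i-1} + \bv_{i+1} = c_i \, \bv_i .
\end{equation}
We call the linear graph $w_1,\dots,w_n$ with weights $-c_1,\dots,-c_n$ a
\emph{regular chain}.
We write $\bv_1=(k,1)$ and $\bv_n=(1,j)$.

For $f_1,\dots,f_n \in \Pol$ we put
\begin{equation*}
  H = (f_1)_{\bv_1} \, (f_2)_{\bv_2} \cdots (f_n)_{\bv_n} \in \Sph .
\end{equation*}
With $\Fou_i u = \Fou(g^{-c_i}u)$, the integral along the chain is
\begin{equation*}
  R(f) = \Fou_1\Bigl( f_1 \, \Fou_2\bigl( f_2 \cdots \Fou_n(f_n) \bigr) \Bigr) .
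\end{equation*}
This is well defined.
Indeed \eqref{fan} gives $-c_i + r_{i+1}/r_i = -r_{i-1}/r_i < 0$, so that
$\Fou_i$ maps $\V_{r_{i+1}/r_i}$ to $\V_{r_i/r_{i-1}}$.
We start from $\Pol \subset \V_0$ and end in $\V_k$.

\begin{prop}
  \label{prop:leg}
  There is a constant $C \neq 0$, independent of $f_1,\dots,f_n$, such that
  \begin{equation}
    \label{leg}
    R(f) = C \, g^k \, (H \cdot 1) .
  \end{equation}
\end{prop}

\begin{proof}
  By \eqref{tau} and \eqref{intertwine} we have
  $\Fou_i(Du) = \sigma_i(D) \, \Fou_i u$, where
  \begin{equation*}
    \sigma_i = \sigma \, \tau_+^{c_i}
    = \begin{pmatrix} 0&-1\\1&c_i \end{pmatrix} .
  \end{equation*}
  Put $G_i = \sigma_1 \cdots \sigma_i$ and $h = \Fou_1 \cdots \Fou_n(1)$.
  Moving the insertions to the left, we get
  \begin{equation}
    \label{moved}
    R(f) = G_1(f_1) \, G_2(f_2) \cdots G_n(f_n) \, h .
  \end{equation}
  The matrix $\tau_+^k$ has columns $\bv_0,\bv_1$.
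  By \eqref{fan} and induction, $\tau_+^k G_i$ has columns $\bv_i,\bv_{i+1}$.
  In particular
  \begin{equation}
    \label{columns}
    \tau_+^k G_i(f_i) = (f_i)_{\bv_i} ,
    \qquad
    \tau_+^k G_n = \tau_-^{\,j} .
  \end{equation}
  So, with $h_0 = g^{-k} h$, equation~\eqref{moved} reads
  $R(f) = g^k \, H h_0$.
  It remains to show that $h_0$ is a non-zero constant.

  Let $\mathcal{J} = \{ D \in \Sph \mid D \cdot 1 = 0 \}$.
  Since $\theta \cdot 1 = 1$, we have $\tau_-(\mathcal{J}) = \mathcal{J}$.
  For $D \in \mathcal{J}$,
  \begin{equation*}
    \tau_-^{\,j}(D) \, h_0
    = g^{-k} \, G_n(D) \, h
    = g^{-k} \, \Fou_1 \cdots \Fou_n (D \cdot 1) = 0 .
  \end{equation*}
  Therefore $\mathcal{J}$ annihilates $h_0$.

  Now take $D_l = \tau_+^{\,l}(Y_1)$.
  As $D_l \cdot 1 \in \Pol$, the operator $D_l - (D_l \cdot 1)$ lies in
  $\mathcal{J}$.
  By \eqref{tau_Y} this means
  \begin{equation*}
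    \sum_{i=1}^N z_i^{\,l} \, A_{\{i\}} \,
    \bigl( T_{\{i\}} h_0 - h_0 \bigr) = 0 ,
    \qquad 0 \leq l \leq N-1 .
  \end{equation*}
  The Vandermonde determinant and the $A_{\{i\}}$ do not vanish for deep $\xi$,
  so $T_{\{i\}} h_0 = h_0$ for all $i$.

  By Proposition~\ref{prop:Fourier}, $h_0$ is a pure element of $\V_0$.
  It is thus a non-zero series in exponentials $q^{(\nu,\xi)}$ with real $\nu$.
  Such an exponential is invariant under all $T_{\{i\}}$ only when $\nu=0$.
  Hence $h_0$ is a non-zero constant.
\end{proof}

A \emph{regular leg} of $\Gamma$ is a regular chain joined to the rest of
$\Gamma$ by a single edge, from $w_1$ to a vertex $v$.
To \emph{contract} it, we delete the chain and replace $a_v$ by $a_v+k$.
Call the new tree $\Gamma'$.
By Fubini's theorem and \eqref{leg},
\begin{equation}
  \label{contract}
  I(\Gamma,f) = C \, I(\Gamma',f') ,
  \qquad
  f'_v = f_v \, (H \cdot 1) ,
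\end{equation}
while the insertions at the other vertices of $\Gamma'$ are unchanged.
This holds for every negative definite tree, whatever its boundary.

We also need a chain which is attached to nothing.

\begin{prop}
  \label{prop:closed}
  If $\Gamma$ is itself a regular chain, then
  \begin{equation*}
    I(\Gamma,f) = (H \cdot 1)(b\rho) \; I(\Gamma,1) .
  \end{equation*}
\end{prop}

\begin{proof}
  Put $u = g^{-c_1} \, \Fou_2 \cdots \Fou_n(1) \in \V_{-1/k}$, and define a
  linear form on $\Sph$ by
  \begin{equation*}
    \Lambda(D)
    = \int \mu \cdot \bigl( \sigma^{-1}\tau_+^{-k}(D) \, u \bigr) \, \dd \xi .
  \end{equation*}
  Note that $\sigma^{-1} G_i = \tau_+^{c_1} \sigma_2 \cdots \sigma_i$.
  Moving the insertions as in \eqref{moved} and using \eqref{columns}, we find
  $I(\Gamma,f) = \Lambda(H)$ and $I(\Gamma,1) = \Lambda(1)$.

  For $D \in \mathcal{J}$ we have
  \begin{equation*}
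    \sigma^{-1}\tau_+^{-k}\bigl( \tau_-^{\,j}(D) \bigr) \, u
    = \sigma^{-1} G_n(D) \, u
    = g^{-c_1} \, \Fou_2 \cdots \Fou_n(D \cdot 1) = 0 .
  \end{equation*}
  So $\Lambda$ vanishes on $\mathcal{J}$, and $\Lambda(H) = \Lambda(p)$ with
  $p = H \cdot 1 \in \Pol$.
  As $\tau_+$ fixes $p$, equation~\eqref{coinvariant} gives
  $\Lambda(p) = p(b\rho) \, \Lambda(1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Algebraic Links}
\label{sec:links}

From now on the boundary of the plumbing along $\Gamma$ is $S^3$.
Let $L$ be a union of finitely many circle fibers, each colored by a dominant
weight.
Several fibers may lie over one vertex.
A fiber over $v$ is framed by a nearby fiber, which is the framing
$-(M^{-1})_{vv}$.
Every algebraic link arises in this way from an embedded resolution.
We write $I(\Gamma,L)$ for the integral~\eqref{integral} in which $f_v$ is the
product of the $P_\lambda$ over the components of $L$ lying over $v$.

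The following translation from plumbing to cabling is classical~\cite{EN}.
We include the argument in order to fix the slopes and framings.

\begin{prop}
  \label{prop:geometry}
  \begin{enumerate}
  \item If $\Gamma$ has more than one vertex, it has a regular leg.
  \item The contraction of a regular leg at $v$ gives again a negative definite
    plumbing of $S^3$.
    Links $L_1,\dots,L_n$ placed around fibers over $w_1,\dots,w_n$ become the
    link
    \begin{equation}
      \label{nested}
      L_1 *_{\bv_1} \bigl( L_2 *_{\bv_2} ( \cdots
      ( L_n *_{\bv_n} \emptyset ) ) \bigr)
    \end{equation}
    placed around a fiber over $v$.
  \item If $\Gamma$ is a regular chain, the same links form the
    link~\eqref{nested} in the standard solid torus of $S^3$.
  \end{enumerate}
\end{prop}

\begin{proof}
  By the theorems of Grauert and Mumford~\cite{Mum}, $\Gamma$ is the dual graph
  of a sequence of point blow-ups of $(\mathbb{C}^2,0)$.
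  So it arises from a single vertex of weight $-1$ by blow-ups at vertices,
  which add a leaf, and blow-ups at edges.
  Consider the last blow-up at a vertex $v$.
  It creates a leaf, which is the regular leg with $\bv_1=(1,1)$.
  A later blow-up at an edge of this leg, including the edge to $v$, inserts
  the sum of two consecutive vectors.
  The leg therefore stays regular, which proves~(1).

  A regular chain is the exceptional divisor of the toric modification of
  $\mathbb{C}^2$ whose fan has the rays $\bv_i$.
  Take coordinates $(\zeta_1,\zeta_2)$ in which the curve of $v$ is
  $\zeta_1=0$.
  Contracting the leg undoes this modification, and raises the
  self-intersection of that curve by $k$.
  The fibers over $v$ are the circles $|\zeta_1|=\varepsilon$ with $\zeta_2$
  constant.
  The curves $(\zeta_1,\zeta_2) = (\omega^{r_i}, c \, \omega^{s_i})$, with
  parameter $\omega$ and $c \neq 0$, are transversal to the curve of $w_i$.
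  They meet $|\zeta_1|=\varepsilon$ in parallel $(r_i,s_i)$-curves on the torus
  $|\zeta_2| = |c| \, \varepsilon^{s_i/r_i}$.
  These are the fibers over $w_i$, and their framing is that of the torus.
  As $s_i/r_i$ increases with $i$, the tori are nested from the outside to the
  inside when $\varepsilon$ is small.
  This proves~(2).
  The same curves in the boundary of a polydisc give~(3).
\end{proof}

We may thus contract regular legs, in any order, until what is left is a
regular chain.
This is always possible, since a single vertex of weight $-1$ is a regular
chain.
Each choice yields a presentation of $L$ by the operations $*_{\bv}$, in which
links around different fibers over one vertex are combined by $*_{(1,0)}$.
We compute $\JD(L)$ from any one of these presentations.

\begin{theorem}
  \label{thm:main}
  For every $N \geq 2$, every negative definite plumbing $\Gamma$ of $S^3$ and
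  every colored union $L$ of fibers, we have $I(\Gamma,\emptyset) \neq 0$ and
  \begin{equation}
    \label{main}
    \frac{I(\Gamma,L)}{I(\Gamma,\emptyset)} = \JD(L) .
  \end{equation}
  In particular, $\JD(L)$ does not depend on the order of contraction.
\end{theorem}

\begin{proof}
  At each stage of the contraction, the link consists of presented links $L_v$
  placed around one fiber over each remaining vertex $v$.
  We claim that $I(\Gamma,L)$ equals the integral of the remaining tree with
  insertions $f_v=[L_v]$, multiplied by a non-zero constant independent of $L$.

  At the start this is the definition, because $*_{(1,0)}$ corresponds to the
  product in $\Pol$.
  When a regular leg at $v$ is contracted,
  Proposition~\ref{prop:geometry}\,(2) puts the link~\eqref{nested} beside
  $L_v$.
  By \eqref{recursion} its polynomial is $H \cdot 1$, with $f_i=[L_i]$.
  So $[L_v]$ is multiplied by $H \cdot 1$, and the claim is preserved by
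  \eqref{contract}.
  At the last stage, Propositions~\ref{prop:closed}
  and~\ref{prop:geometry}\,(3) give
  \begin{equation}
    \label{product_form}
    I(\Gamma,L) = \JD(L) \, I(\Gamma,\emptyset) .
  \end{equation}

  It remains to show that $I(\Gamma,\emptyset) \neq 0$.
  Contracting down to one vertex, we see that it is a non-zero multiple of
  $\int g^{-1} \mu \, \dd \xi$.
  This integral is a real analytic function of $b$.
  At $b=1$ the weight $\mu$ is the square of the Weyl denominator.
  By \eqref{Gauss} and \eqref{Weyl}, the integral is then
  \begin{equation*}
    C_{-1} \, N! \; q^{(\rho,\rho)}
    \prod_{i<j} \bigl( q^{(j-i)/2} - q^{(i-j)/2} \bigr) \neq 0 .
  \end{equation*}
  Hence it vanishes only on a discrete set of $b$, which we have excluded.
\end{proof}

Passing to the zero framing removes the dependence on the resolution.

\begin{coro}
  \label{coro:invariance}
  Let $L$ be the link of a reduced plane curve singularity whose $\alpha$-th
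  branch is colored by $\lambda_\alpha$.
  Let $\Gamma$ be the graph of an embedded resolution by point blow-ups, in
  which that branch meets the vertex $v_\alpha$.
  Then
  \begin{equation*}
    \frac{I(\Gamma,L)}{I(\Gamma,\emptyset)} \,
    \prod_\alpha
    \Theta_{\lambda_\alpha}^{\,(M^{-1})_{v_\alpha v_\alpha}}
  \end{equation*}
  does not depend on the resolution.
\end{coro}

\begin{proof}
  Any two such resolutions have a common refinement, so we only need to
  consider one further blow-up.
  We use \eqref{main}, and note that
  $f_{(1,1)} \cdot 1 = \theta f$.

  A blow-up at a point of one exceptional curve, away from the branches, adds a
  leg with polynomial $\theta \cdot 1 = 1$.
  A blow-up at the point where the $\alpha$-th branch meets the divisor
  replaces $P_{\lambda_\alpha}$ by
  $\Theta_{\lambda_\alpha} P_{\lambda_\alpha}$, and lowers
  $(M^{-1})_{v_\alpha v_\alpha}$ by one.
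  Finally, for a given order of contraction, each edge belongs to one of the
  legs or to the last chain.
  A blow-up at that edge inserts one more vector, with the empty link, and
  leaves $H$ unchanged.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Rank One Case}
\label{sec:rank1}

We now set $N=2$, $z=z_1$ and $x=z^2$, and write $\T=qt$ as in
Ref.~\cite{Pei}.
Let $d_v$ be the degree of $v$, and let $\tilde d=(d_v-2)_v$.
Pei's vertex and edge factors are
\begin{gather*}
  \Phi(z) = \frac{(x/t)_\infty}{(1-x) \, (qtx)_\infty} ,
  \\[2mm]
  \widetilde{K}(x,y)
  =
  \frac{(qt)_\infty (qxy)_\infty}{(qtx)_\infty (qty)_\infty}
  \sum_{n=0}^\infty
  \frac{(x/t)_n (y/t)_n}{(q)_n (qxy)_n} \, (qt)^n .
\end{gather*}
Let $f_v$ be the product of the Macdonald polynomials inserted at $v$.
Expand near $z_v=0$, with one variable $z_v$ for each vertex:
\begin{equation}
  \label{expansion}
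  \prod_v (z_v-z_v^{-1})^{2-d_v} \, \Phi(z_v)^{1-d_v} \, f_v(z_v)
  \prod_{(u,v)} \widetilde{K}(z_u^2,z_v^2)
  = \sum_{\ell} b_\ell \, z^{\ell} .
\end{equation}
For $S^3$ the matrix $M$ is unimodular, so there is a single block.
Its label, shifted by the colors, selects all monomials in \eqref{expansion}.
The constant term in Pei's definition~\cite[(1.2), (1.3)]{Pei} is then
\begin{equation}
  \label{Zhat}
  \widehat{Z}(\Gamma,L)
  =
  q^{-\frac{1}{4}\sum_v (3+a_v)}
  \sum_\ell b_\ell \,
  q^{-\frac{1}{4}(\ell,M^{-1}\ell)} \,
  t^{\frac{1}{2}(\tilde d, M^{-1}(\tilde d-\ell))} .
\end{equation}

\begin{prop}
  \label{prop:rank1}
  For $N=2$, Proposition~\ref{prop:NS} holds with
  \begin{equation}
    \label{Psi}
    \Psi(x,y)
    =
    \frac{(qy)_\infty}{(qy/\T)_\infty}
    \sum_{n=0}^\infty
    \frac{(\T)_n (\T y)_n}{(q)_n (qy)_n}
    \left( \frac{qx}{\T} \right)^n .
  \end{equation}
  With this kernel, $\widehat{Z}(\Gamma,L)$ equals $I(\Gamma,L)$ multiplied by
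  a non-zero factor independent of $L$.
\end{prop}

\begin{proof}
  Put $w=q^{\eta_1}$, so that $y=w^2$ and $q^{(\xi,\eta)}=z^{2\eta_1}$.
  A direct computation gives
  \begin{multline*}
    (1-x) \, (Y_1 - w - w^{-1}) \, z^{b+2\eta_1} x^n
    \\
    =
    \frac{z^{b+2\eta_1} x^n}{w \, q^n}
    \left[
      (1-q^n)(1-yq^n) - \frac{x}{\T} \, (1-\T q^n)(1-\T y q^n)
    \right] .
  \end{multline*}
  The coefficients in \eqref{Psi} solve the resulting recursion, which proves
  the eigenvalue equation.

  Next put $Q(x) = (qx/\T)_\infty / (\T x)_\infty$.
  Equation~\eqref{Heine} with $A=qy/\T$, $B=qx/\T$, $C=qxy$ and $Z=\T$ gives
  \begin{equation*}
    \widetilde{K}(x,y) = Q(x) \, Q(y) \, \Psi(x,y) ,
  \end{equation*}
  which is equation (2.10) of Ref.~\cite{Pei}.
  As $\widetilde{K}$ is symmetric, so is $\Psi$.

  Since $\Phi=Q/(1-x)$ and $\sum_v d_v$ is even, the left side of
  \eqref{expansion} equals
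  \begin{equation*}
    \prod_v z_v^{d_v-2} \, (1-z_v^2) \, Q(z_v^2) \, f_v(z_v)
    \prod_{(u,v)} \Psi(z_u^2,z_v^2) .
  \end{equation*}
  The integrand of \eqref{integral} is this expression multiplied by
  $z^{(b-1)\tilde d}$ and by the Gaussian $q^{(\chi,M\chi)}$, where
  $z_v=q^{\chi_v}$.
  We may integrate term by term.
  Up to a non-zero constant, the monomial $z^\ell$ contributes
  \begin{equation*}
    q^{-\frac{1}{4}(\ell+(b-1)\tilde d, \; M^{-1}(\ell+(b-1)\tilde d))} .
  \end{equation*}
  As $t=q^{b-1}$, this is its weight in \eqref{Zhat}, up to a factor
  independent of $\ell$.
\end{proof}

We arrive at the statement conjectured by Pei.

\begin{theorem}
  \label{thm:Pei}
  Let $\Gamma$ be a negative definite plumbing of $S^3$, and insert Macdonald
  polynomials $P_\lambda(z_v;q,qt)$ at any number of its vertices.
  Let $L$ be the corresponding colored algebraic link, framed by the fibers.
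  Then
  \begin{equation*}
    \widehat{Z}(\Gamma,L) = \JD(L) \, \widehat{Z}(S^3) .
  \end{equation*}
\end{theorem}

\begin{proof}
  Equation~\eqref{product_form} and Proposition~\ref{prop:rank1} give
  $\widehat{Z}(\Gamma,L) = \JD(L) \, \widehat{Z}(\Gamma,\emptyset)$ for $0<q<1$
  and generic $b$.
  The two blocks are analytic in $q$ and $t$, and $\JD(L)$ is a rational
  function of $q^{1/4}$ and $\T^{1/2}$.
  So the identity holds between the $(q,t)$-series.

  Without insertions, the block is invariant under Neumann moves between
  negative definite trees~\cite[Theorem~2]{Pei}.
  Hence $\widehat{Z}(\Gamma,\emptyset)$ is the block $\widehat{Z}(S^3)$ of a
  single vertex of weight $-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussions}

The normalized plumbing integral of an algebraic link is given by the finite
recursion~\eqref{recursion}, for all colors and in every rank.
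Table~\ref{tab:examples} lists some values for $N=2$, with each component
colored by $P_1=z+z^{-1}$.
The fourth row agrees with the trefoil computed in
Ref.~\cite[(1.17)]{Pei}.
The last row is the trefoil together with a transversal line, which is the
singularity $D_5$.
It is the first example in the table with insertions at two different vertices.

\begin{table}[htbp]
  \centering
  \renewcommand{\arraystretch}{1.4}
  \begin{tabular}{ccc|c}
    link & chain & slopes of the fibers
    & $\JD(L)/(\T^{1/2}+\T^{-1/2})$
    \\
    \hline\hline
    unknot & $(-1)$ & $(1,1)$ & $q^{1/4} \, \T^{1/2}$
    \\
    Hopf & $(-1)$ & $(1,1)$, $(1,1)$ & $\T^{1/2} (1+q\T)$
    \\
    $T(2,4)$ & $(-2,-1)$ & $(1,2)$, $(1,2)$
    & $\T^{1/2} (1-q+q\T+q^2\T^2)$
    \\
    trefoil & $(-3,-1,-2)$ & $(2,3)$ & $q^{1/2} (q\T^2+\T-1)$
    \\
    $D_5$ & $(-3,-1,-2)$ & $(1,1)$, $(2,3)$
    & $q^{3/4} (q^2\T^3+q\T^2+\T^2-q\T+\T-1)$
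    \\
    \hline
  \end{tabular}
  \medskip
  \caption{The ratio $\widehat{Z}(\Gamma,L)/\widehat{Z}(S^3)$ for some
    algebraic links, framed by the fibers.}
  \label{tab:examples}
\end{table}

Formula~\eqref{contract} does not require the boundary to be $S^3$.
In any negative definite plumbing, it reduces the iterated cables of a fiber
that come from regular legs to a finite combination of colorings of the fiber
itself, with coefficients computed in the DAHA.

We have used negative definiteness for the convergence of every Gaussian
integral, and we make no claim about graph links which are not algebraic.
Proposition~\ref{prop:SL2} gives the operators $f_{\bv}$ for slopes of either
sign, so it is natural to ask for an integration cycle on an indefinite
plumbing for which \eqref{intertwine} still holds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
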